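\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Flows and fixed point free homeomorphisms of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gon\c calves and Wong found, in each dimension $n\ge 4$, a compact nilmanifold all of whose homeomorphisms can be made fixed point free by a homotopy, and by an isotopy when $n\ge 5$. We give an elementary proof of their theorem that uses no Nielsen theory. A congruence modulo $3$ forces every homeomorphism of our nilmanifolds to preserve, up to homotopy, a fibration over the circle. The fixed points are then removed by sliding along a transverse flow. The argument also gives an isotopy when $n=4$.
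\end{abstract}
\maketitle

\section{Introduction}

One of the oldest problems of topological fixed point theory is to decide when a selfmap $f$ of a closed manifold can be deformed so as to have no fixed points. In dimension at least three, Wecken showed that this happens exactly when the Nielsen number $N(f)$ is zero. In 1995, M. Kelly \cite{kelly} obtained the counterpart of this result for isotopies in dimension at least five. On a nilmanifold, the work of D. Anosov \cite{anosov} and its refinement in \cite{fhw} reduce the vanishing of $N(f)$ to algebra. Namely, $N(f)=0$ if the induced endomorphism $\varphi$ of the fundamental group has infinitely many twisted conjugacy classes, that is, classes of the relation $\alpha\sim\sigma\alpha\varphi(\sigma)^{-1}$. When all automorphisms of a group are of this kind, one speaks of the {\it $R_\infty$ property}.

In 2007, D. Gon\c calves and P. Wong constructed finitely generated torsion-free nilpotent groups with this property in every Hirsch length $n\ge 4$. Combining their examples with the three results above, they proved \cite[Theorem 6.1]{gw} that {\it for each $n\ge4$, some compact $n$-dimensional nilmanifold has all of its homeomorphisms homotopic to fixed point free maps and, if $n\ge5$, isotopic to fixed point free homeomorphisms}. Their recent account \cite{gw26} describes the same route.

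Our aim is to prove this theorem directly, using none of those three results. We choose a group with an epimorphism onto $\Z$ that is preserved by every automorphism. The following observation then takes the place of both the computation of $N(f)$ and Wecken's theorem.

\begin{lemma}\label{homotopy}
Let $M$ be a closed connected manifold with a map $p:M\to\R/\Z$ and a flow $\Phi_t$ such that
\begin{equation}\label{flow}
p(\Phi_t(x))=p(x)+t.
\end{equation}
Let $f:M\to M$ be a map with $p\circ f\simeq p$. Then $p\circ f=p+u \pmod 1$ for some continuous $u:M\to\R$, and $f$ is homotopic to a fixed point free map.
\end{lemma}
\begin{proof}
The map $p\circ f-p$ is null-homotopic, so it has a lift $u$. Put $f_\lambda(x)=\Phi_{\lambda(1/2-u(x))}(f(x))$. Then $f_0=f$ and $p\circ f_1=p+\frac12$, so $f_1$ fixes no point.
\end{proof}

If one quotes Kelly's theorem, as is done in \cite{gw}, this lemma and the short section 2 are already a complete proof (Remark \ref{short}). The rest of the paper removes that citation as well. We show that, once $f$ is in general position with respect to the flow, the sliding can be done through homeomorphisms. This needs only piecewise linear approximation and the theorems of Tietze and Baire, and it works for $n=4$ too.

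The closest earlier argument is in \cite[\S3]{gw26}, where the idea of Lemma \ref{homotopy} is applied to mapping tori of lens spaces, the isotopies still being obtained from Nielsen theory. The use of a monodromy that is not conjugate to its inverse is also familiar (see e.g. \cite{gw03}, \cite{fg} and \cite{gw26}). What we add is a convenient unipotent monodromy and the construction of the isotopy. The classical devices that enter this construction are credited where they occur.

There are three further sections. The nilmanifolds are constructed in section 2 (Example \ref{manifold}). In section 3, we put a homeomorphism in general position with respect to a flow (Proposition \ref{generic}). In section 4, we remove the fixed points and obtain the main result (Theorem \ref{main}). There we also answer a question about the $4$-torus raised in \cite{gw}.

\section{$R_\infty$ and unipotent matrices}

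Throughout the paper, $n\ge4$ and $m=n-1$. Let $J$ be the $m\times m$ matrix given by $J(v_1,\dots,v_m)=(v_2,v_3,0,\dots,0)$. Then $J^3=0$ and $J^2\not\equiv0\pmod 3$. Put
$$A=1+3J+J^2,\qquad \Gamma=\Z^m\rtimes_A\Z,$$
and note that $(A-1)^2=9J^2$, $(A-1)^3=0$ and $A^{-1}=1-3J+8J^2$.

\begin{proposition}\label{group}
Every automorphism of $\Gamma$ preserves $\Z^m$ and induces the identity on $\Gamma/\Z^m=\Z$.
\end{proposition}
\begin{proof}
The commutator subgroup of $\Gamma$ is $(A-1)\Z^m$. Since $(A^k-1)(A-1)=9kJ^2$, its centralizer is $\Z^m$, which is therefore characteristic. Suppose that an automorphism induces $-1$ on the quotient, and let $P$ be its restriction to $\Z^m$. Then $PAP^{-1}=A^{-1}$. Hence $P$ commutes with $A+A^{-1}=2+9J^2$, and so with $J^2$. Modulo $3$, the equation $PAP^{-1}=A^{-1}$ now reads $1+J^2\equiv1-J^2$, which is false.
\end{proof}

In particular, the projection $\Gamma\to\Z$ is constant on the twisted conjugacy classes of any automorphism, so $\Gamma$ has the $R_\infty$ property.

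We call a flow {\it free} if $\Phi_t(x)\ne x$ for all $x$ and all $t\ne0$.

\begin{example}\label{manifold}
Let $G=\R^m\rtimes\R$, where $t\in\R$ acts by the unipotent matrix $A^t=\exp(t\log A)$. This is a simply connected nilpotent Lie group containing $\Gamma$ as a cocompact lattice. Thus $M_n=\Gamma\backslash G$ is a compact nilmanifold of dimension $n$ with fundamental group $\Gamma$.

The homomorphism $G\to\R^2$, $(v,t)\mapsto(v_3,t)$, induces a map $M_n\to\R^2/\Z^2$. Let $p:M_n\to\R/\Z$ be its second coordinate. Choose a one-parameter subgroup $\gamma(t)$ of $G$ lying over $(\sqrt2\,t,t)$, and put $\Phi_t(\Gamma g)=\Gamma g\gamma(t)$. This smooth flow satisfies \eqref{flow}, and it is free because it covers an irrational flow on the torus.

On fundamental groups, $p$ induces the projection $\Gamma\to\Z$. If $f$ is a homeomorphism of $M_n$, then $p\circ f$ induces the same homomorphism, by Proposition \ref{group}. Hence $p\circ f\simeq p$.
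\end{example}

\begin{remark}\label{short}
By Lemma \ref{homotopy}, every homeomorphism $f$ of $M_n$ is homotopic to a fixed point free map. In particular $N(f)=0$, and for $n\ge5$ we could finish by citing \cite{kelly}, exactly as in \cite{gw}. We construct the isotopy instead.
\end{remark}

\section{Flows and general position}

In this section, $M$ is a closed smooth $n$-manifold with a metric $d$. Given a free flow and a homeomorphism $h$, consider the points that $h$ sends into their own orbit. One expects them to form a curve. As there are $m\ge3$ directions transverse to the flow, one also expects no orbit to meet this curve twice. We prove that the latter can always be arranged.

An {\it $\epsilon$-move} is the end of an isotopy of $M$ that starts at the identity and displaces no point by more than $\epsilon$ at any time. A compact subset of $M$ is {\it tame} if it is a polyhedron in some topological chart $\R^n\cong U\subset M$. Homeomorphisms of $M$ take tame sets to tame sets.

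Our first lemma is a classical general position fact (cf. \cite{edwards}, \cite{dv}). We include a proof, which combines the shears of Klee \cite{klee} with the usual induction of engulfing theory \cite{stallings}.

\begin{lemma}\label{position}
If $K,L$ are tame and $\dim K+\dim L<n$, then $L$ can be taken off $K$ by an arbitrarily small move.
\end{lemma}
\begin{proof}
The statement is symmetric in $K$ and $L$, and $n\ge4$, so it suffices to treat the case $a=\dim K\le n-3$. We use induction on $a$, starting with $K=\emptyset$. Work in a chart for $K$, let $\iota:K\to\R^n$ be the inclusion, and let $0<\epsilon<\frac12$.

There is a map $e:K\to\R^n$ that misses $L$ and satisfies $|e-\iota|<\epsilon$. Indeed, near $K\cap L$ we approximate $\iota$ by a map that is piecewise linear in the chart for $L$, take it off $L$ by a small generic translation in that chart, and join it to $\iota$ with a cutoff function. After subdividing $K$ and approximating again, we may assume that $e$ is linear on simplices in the chart for $K$. Shift the vertices of $K$ slightly, which is achieved by a small move, and shift their images under $e$ as well, so that each of the maps
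$$\rho_j=(e_1,\dots,e_{j-1},\iota_{j+1},\dots,\iota_n):K\to\R^{n-1}$$
sends the vertices to points in general position. Then the fibers of $\rho_j$ having more than one point lie in a compact polyhedron $S_j\subset K$ of dimension at most $2a-(n-1)\le a-2$.

Put $E_j=(e_1,\dots,e_j,\iota_{j+1},\dots,\iota_n)$, so that $E_n=e$ and $E_0=\iota$. Supposing that $L$ misses $E_j(K)$, we move it off $E_{j-1}(K)$. The segments from $E_{j-1}(x)$ to $E_j(x)$, for $x\in S_j$, are parallel to the $j$-th axis, so they lie in a compact polyhedron of dimension less than $a$. By induction we can move $L$ off this polyhedron, by so little that it still misses $E_j(K)$. Then $L$ misses the image of
$$E=(1-\chi)E_{j-1}+\chi E_j,$$
where $\chi:K\to[0,1]$ is continuous, vanishes on $S_j$, and equals $1$ outside a sufficiently small neighborhood of $S_j$.

The function $\chi\cdot(e_j-\iota_j)$ is constant on the fibers of $\rho_j$. By Tietze's theorem it equals $v\circ\rho_j$ for some continuous $v:\R^{n-1}\to[-\epsilon,\epsilon]$. Let $\theta:\R^n\to[0,1]$ be a fixed compactly supported $1$-Lipschitz function equal to $1$ within distance $1$ of $K$. The shear
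$$z_j\longmapsto z_j+\theta(z)\,v(z_1,\dots,z_{j-1},z_{j+1},\dots,z_n),$$
which leaves the other coordinates unchanged, is strictly increasing in $z_j$. It is therefore a homeomorphism, and scaling $v$ joins it to the identity. It carries $E_{j-1}(K)$ to $E(K)$, so its inverse takes $L$ off $E_{j-1}(K)$. After $n$ such steps $L$ misses $K$, and the total move can be made as small as we wish by the choice of $\epsilon$.
\end{proof}

Next, let $B=\R^m\times(-T-1,T+1)$ be a smooth chart of $M$. Put $D=[-1,1]^m$ and $I=[-T,T]$, and let $I_0,I_1\subset I$ be disjoint closed intervals. For a homeomorphism $h$ of $M$ and $i=0,1$, define
$$P_i(h)=\{y\in D\mid h(y,t)=(y,t')\text{ for some }t\in I_i,\ t'\in I\}.$$
We separate these two sets by composing $h$ with gradient flows run for a long time, a device that goes back to Stallings \cite{stallings} and to Smale, Shub and Sullivan (see \cite{ss}).

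\begin{lemma}\label{separate}
For any homeomorphism $h$, there are arbitrarily small moves $\alpha,\beta$ such that $P_0(\beta h\alpha)\cap P_1(\beta h\alpha)=\emptyset$.
\end{lemma}
\begin{proof}
For $\eta>0$ and $i=0,1$, let $\kappa^i_r$ be the flow of $\dot z=\sin(\pi(z/\eta-i/2))$ on $\R$. Its rest points are alternately sources and sinks, and they form the set $\Lambda_i=\eta(\Z+i/2)$. Let $\kappa^i_r$ act on $\R^m$ coordinatewise. It preserves each cube of the grid with vertex set $\Lambda_i^m$, which we call the $i$-th grid. Let $\xi_i$ be the vector field on $B$ generating $(y,t)\mapsto(\kappa^i_r(y),t)$.

Write $Q=D\times I$ and $Q_i=D\times I_i$. Independently of $\eta$, choose smooth functions $a_0,a_1$ with disjoint compact supports in $B$ such that $a_i=1$ near $Q_i$. In the same way choose $b_0,b_1$ with $b_i=1$ near $h(Q_i)\cap Q$. Let $\alpha_r$ and $\beta_r$ be the flows on $M$ of $a_0\xi_0+a_1\xi_1$ and $b_0\xi_0+b_1\xi_1$. Each of their nonconstant orbits stays in a cube of side $\eta$. So for small $\eta$ they are small moves, uniformly in $r$.

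Apply Lemma \ref{position} finitely many times, each move being too small to undo the effect of the earlier ones. We obtain an $\eta$-move $\mu$ such that $g=\mu h$ satisfies
\begin{equation}\label{faces}
g(\sigma\times I_i)\cap(\tau\times I)=\emptyset\quad\text{if}\quad\dim\sigma+\dim\tau\le m-2.
\end{equation}
Here $i=0,1$, and $\sigma,\tau$ range over the faces of those cubes of the $i$-th grid that meet $D$.

Put $h_r=\beta_rg\alpha_r$. Suppose that $h_r(y,t)=(y,t')$ with $y\in D$, $t\in I_i$ and $t'\in I$. Then $(y,t')$ is a point of $Q$ close to $h(Q_i)$, and hence, by compactness, close to $h(Q_i)\cap Q$. Thus if $\eta$ is small enough, independently of $r$, we have $a_i=1$ on the $\alpha$-orbit of $(y,t)$ and $b_i=1$ on the $\beta$-orbit of $(y,t')$. The equation then becomes
\begin{equation}\label{long}
g(\kappa^i_r(y),t)=(\kappa^i_{-r}(y),t').
\end{equation}
Fix such an $\eta$. We claim that $P_0(h_k)\cap P_1(h_k)=\emptyset$ for some positive integer $k$.

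If not, choose a point $y^{(k)}$ in each intersection and pass to a subsequence converging to some $y$. Since $m\ge3$ and $\Lambda_0\cap\Lambda_1=\emptyset$, there is an $i$ such that at least two coordinates of $y$ lie outside $\Lambda_i$. Along a further subsequence, \eqref{long} gives
$$g(y^+,t)=(y^-,t'),\qquad y^\pm=\lim\kappa^i_{\pm k}(y^{(k)}),\quad t\in I_i,\quad t'\in I.$$
If the coordinate $y_j$ is not a source, then $y_j^+$ is a sink. If $y_j$ is not a sink, then $y_j^-$ is a source. So for every $j$ at least one of $y_j^+,y_j^-$ lies in $\Lambda_i$, and for at least two values of $j$ both do. Of the $2m$ coordinates of $y^+$ and $y^-$, at most $m-2$ therefore lie outside $\Lambda_i$. The smallest faces containing $y^+$ and $y^-$ now contradict \eqref{faces}. This proves the claim, and we take $\alpha=\alpha_k$ and $\beta=\beta_k\mu$.
\end{proof}

\begin{proposition}\label{generic}
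Let $\Phi$ be a free smooth flow on $M$. Any homeomorphism $f$ of $M$ is isotopic to a homeomorphism $h$ such that each orbit $O$ contains at most one point $x$ with $h(x)\in O$.
\end{proposition}
\begin{proof}
Let $T$ be a positive integer. As the flow is free, any sufficiently small open transverse disc sweeps out a chart $B=\R^m\times(-T-1,T+1)$ in which $(y,t)=\Phi_t(y,0)$. For each $T$, choose finitely many such charts whose subsets $D\times[-1,1]$ cover $M$. In each chart, take all pairs $I_0,I_1$ with rational endpoints. This gives countably many conditions $P_0(h)\cap P_1(h)=\emptyset$.

The isotopies $(h_\lambda)_{0\le\lambda\le1}$ with $h_0=f$ form a complete metric space, the distance being the uniform distance between the isotopies plus that between their inverses. Each of our conditions, imposed on $h_1$, defines a subset that is open by compactness. It is also dense: apply Lemma \ref{separate} to $h_1$, and compose $(h_\lambda)$ on the two sides with the small isotopies leading to $\alpha$ and $\beta$. By Baire's theorem, some $h=h_1$ satisfies all the conditions.

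Suppose that $x_0\ne x_1$ and that $x_0,x_1,h(x_0),h(x_1)$ lie on one orbit. For $T$ large, in a chart with $x_0\in D\times[-1,1]$, all four points lie on one segment $\{y\}\times I$. Choose disjoint rational intervals with $x_i\in\{y\}\times I_i$. Then $y\in P_0(h)\cap P_1(h)$, a contradiction.
\end{proof}

\section{Removing fixed points on nilmanifolds}

We can now prove the isotopy version of Lemma \ref{homotopy}. Sliding each point $x$ for a time $s(x)$ is a homeomorphism provided $s$ varies slowly along the orbits. We obtain such an $s$ by averaging along the flow, as in the theory of cross-sections \cite{schwartzman}.

\begin{proposition}\label{isotopy}
Let $M$ be a closed connected smooth manifold of dimension $n\ge4$, with a map $p:M\to\R/\Z$ and a free smooth flow $\Phi$ satisfying \eqref{flow}. Then any homeomorphism $f$ of $M$ with $p\circ f\simeq p$ is isotopic to a fixed point free homeomorphism.
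\end{proposition}
\begin{proof}
Take $h$ as in Proposition \ref{generic} and write $p\circ h=p+u$ as in Lemma \ref{homotopy}. Put $c=\max|u|+1$ and
$$C=\{x\in M\mid h(x)=\Phi_t(x)\text{ for some }|t|\le c\}.$$
This set is compact and meets each orbit at most once, so $(x,t)\mapsto\Phi_t(x)$ embeds $C\times[0,4c]$ in $M$. By Tietze's theorem there is a continuous $w:M\to[-c,c]$ with $w(\Phi_t(x))=u(x)+\frac12$ for $x\in C$ and $0\le t\le4c$. Define
$$s(x)=\frac1{4c}\int_0^{4c}w(\Phi_t(x))\,dt.$$
Then $|s|\le c$, we have $s=u+\frac12$ on $C$, and the derivative of $s$ along the flow is $(w\circ\Phi_{4c}-w)/(4c)$, which lies in $[-\frac12,\frac12]$. Consequently, for $0\le\lambda\le1$, the continuous map $g_\lambda(x)=\Phi_{\lambda s(x)}(x)$ takes each orbit bijectively onto itself. As $M$ is compact, $(g_\lambda)$ is an isotopy starting at the identity.

If $h(x)=g_1(x)$, then $x\in C$, and applying $p$ gives $u(x)\equiv s(x)=u(x)+\frac12\pmod1$. This is impossible. Hence $g_1^{-1}h$, which is isotopic to $f$, has no fixed points.
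\end{proof}

\begin{theorem}\label{main}
Let $n\ge4$. The isotopy class of each homeomorphism of the compact $n$-dimensional nilmanifold $M_n$ contains a homeomorphism without fixed points.
\end{theorem}
\begin{proof}
By Example \ref{manifold}, Proposition \ref{isotopy} applies to every homeomorphism of $M_n$.
\end{proof}

\begin{remark}
In \cite[Remark 6.1]{gw} it is left open whether vanishing of the Lefschetz number allows the fixed points of a homeomorphism of the $4$-torus to be removed by an isotopy. It does, on $\R^n/\Z^n$ for every $n\ge4$. The Lefschetz number of $f$ is $\det(1-f^*)$, where $f^*$ is the action on first integral cohomology. If it vanishes, then $f^*$ fixes a nonzero class, so $p\circ f\simeq p$ for some nonzero continuous homomorphism $p:\R^n/\Z^n\to\R/\Z$. The linear flow in a direction with rationally independent coordinates is free, and it satisfies \eqref{flow} after rescaling time. Now apply Proposition \ref{isotopy}.
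\end{remark}

\begin{remark}
Let $F$ be a closed connected smooth manifold with finite fundamental group. Then $\pi_1(F)$ is the set of torsion elements of $\pi_1(F)\times\Gamma$, so it is characteristic, and Propositions \ref{group} and \ref{isotopy} extend Theorem \ref{main} to $F\times M_n$. Taking for $F$ the Poincar\'e sphere, we recover the theorem of \cite[\S7]{gw} on $\mathcal C$-nilpotent manifolds of dimension at least $7$.
\end{remark}

\end{document}
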